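\documentclass[envcountsame,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand\minhom{Min-Cost-Hom}
\newcommand\minsol{Min-Sol}
\newcommand\GWTP{{\bf GWTP}}
\newcommand\BSM{{\bf BSM}}
\newcommand\GMC{{\bf GMC}}
\newcommand\close[1]{\langle #1\rangle}
\newcommand\Q{\mathbb{Q}}
\newcommand\E{\mathbb{E}}
\newcommand\runin[1]{\bigskip\noindent{\bf #1}}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\dom{dom}

\title{A Short Proof of the Classifications of Three-element \minsol\ and
Conservative \minhom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for \minsol\ and Conservative \minhom}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Uppman [ICALP'13] listed the tractable cases of \minsol\ on at most three
elements and of conservative \minhom\ on any finite domain. His proof of the
first result is a long case analysis, and both proofs depend on Takhanov's
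dichotomy for \minhom. We give a short proof of both classifications, with the
same explicit tractable classes. It uses neither Takhanov's results nor the
bounded width theorem. The main observation is that edges of the convex hull of
the solutions define order-reversing bijections, and that these bijections
determine which polymorphisms to look for.
\end{abstract}

\section{Introduction}
In the \emph{minimum cost homomorphism problem} (\minhom) we look for a cheapest
solution of a constraint satisfaction problem, where the cost is a weighted sum
of unary functions from a fixed set. The \emph{minimum solution problem}
(\minsol) is the case of a single injective function. Takhanov classified
\minhom\ when all unary costs are allowed~\cite{tak1}, and later treated many
conservative languages with fewer costs~\cite{tak2}. Uppman~\cite{upp1} completed
the conservative case and classified \minsol\ on three elements. He showed that
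three types of languages, \GMC, \BSM\ and \GWTP, account for everything that is
tractable there.

The proof in~\cite{upp1} divides the three-element languages into seven families
according to their unary relations, and then follows compositions of operations
through several levels of subcases. It also imports Takhanov's structural
lemmas, which start from Post's lattice, and his algorithm, which optimises over
perfect graphs. The same imports are used in the extension to three-element
\minhom~\cite{upp2}. Thapper and \v{Z}ivn\'y~\cite{tz17} later obtained a
dichotomy for \minsol\ on all finite domains. Their result is more general, but
it relies on the bounded width theorem~\cite{bk}, and its criterion, the
existence of weak near-unanimity operations in the support clone, does not give
the three types.

\runin{Methods and Results.}
We prove both of Uppman's classifications in full
(Theorems~\ref{thm:cons} and~\ref{thm:minsol}), including the algorithms. The
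tools we take from the literature are linear programming, gadget reductions and
the classical facts about majority operations. The conservative theorem also
needs Bulatov's dichotomy for conservative CSPs~\cite{bulatov}, which is its
special case without costs. The three-element theorem needs no CSP dichotomy.

Three arguments do most of the work. First, on pairs of values where every cost
can be expressed, the required polymorphisms can be written down at once and
checked on binary relations (Lemma~\ref{lem:free}). Second, increasing the
weight of one variable moves the optimum along edges of a polytope, and each such
edge defines a decreasing bijection, called a cross (Lemma~\ref{lem:edge}).
Sorting languages by their crosses leaves three cases. Third, the only
substantial case is settled by one convexity inequality, (\ref{eq:convex}).

Several ideas come from earlier work. Crosses, domination and its dual
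description are Uppman's~\cite{upp1,upp2}. So are the removal of dominated
values, the way we obtain constants, and the fact, reproved in
Sect.~\ref{s:cases}, that an arithmetical operation extends from two pairs to the
third. The equivalence relation in Lemma~\ref{lem:free} is a variant of the
graphs in~\cite{tak1,kz}. The exchange step in Sect.~\ref{s:gwtp} is close in
spirit to the algorithm of~\cite{kz}. Lemma~\ref{lem:lp} specialises an argument
from~\cite{tz17}, and Sect.~\ref{s:csp} uses the unfolding technique familiar
from proofs of bounded width.

Section~\ref{s:prelim} fixes notation and Sect.~\ref{s:contrib} states the
results. The algorithms are in Sect.~\ref{s:alg}, domination is treated in
Sect.~\ref{s:dom}, and the two classifications are proved in
Sects.~\ref{s:cons} and~\ref{s:three}.

\section{Preliminaries}
\label{s:prelim}
A \emph{language} $(\Gamma,\Delta)$ on a finite set $D$ consists of a set
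$\Gamma$ of relations and a finite set $\Delta$ of functions
$D\to\Q_{\ge0}\cup\{\infty\}$. An instance of \minhom$(\Gamma,\Delta)$ has a set
$V$ of variables, constraints with relations from $\Gamma$, and weights
$w(v,\nu)\in\Q_{\ge0}$. A \emph{solution} is a map $\varphi:V\to D$ satisfying
the constraints. We seek one of least \emph{measure}
$\sum_{v,\nu}w(v,\nu)\,\nu(\varphi(v))$, where $0\cdot\infty=0$. If
$\Delta=\{\nu\}$ with $\nu$ finite and injective, we write \minsol$(\Gamma,\nu)$.
The problem CSP$(\Gamma)$ asks only whether a solution exists. As usual, an
infinite $\Gamma$ is tractable if all its finite subsets are, and NP-hard if one
of them is.

A \emph{pair} is a two-element subset of $D$. We write $\Gamma^c$ for $\Gamma$
together with all singletons (\emph{constants}), and $\close\Gamma$ for the
relations obtained from $\Gamma$ and equality by conjunction and existential
quantification. The language is \emph{conservative} if $2^D\subseteq\Gamma$. Let
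$\dom\sigma=\{x:\sigma(x)<\infty\}$. We assume throughout that
$\dom\nu\in\close\Gamma$ for all $\nu\in\Delta$. This holds for conservative
languages and for \minsol.

\runin{Polymorphisms.}
An operation is a \emph{polymorphism} if, applied coordinatewise, it preserves
every relation of $\Gamma$. It then preserves $\close\Gamma$. The $k$-ary
polymorphisms, read as tuples indexed by $D^k$, form a relation in
$\close\Gamma$. We write $\pr_i$ for projections, and put
$\overline f(x,y)=f(y,x)$ and $f[g,h](x,y)=f(g(x,y),h(x,y))$.

An operation is \emph{conservative} if it always returns one of its arguments. A
ternary $m$ is \emph{arithmetical} on a set if $m(x,y,y)=m(x,y,x)=m(y,y,x)=x$
there, and a \emph{majority} if $m(x,x,y)=m(x,y,x)=m(y,x,x)=x$ there. In either
case
\[ m^*(x,y,z)=m(x,m(x,y,z),z) \]
is a majority on that set.

A (binary) \emph{fractional polymorphism} is a rational probability distribution
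$\omega$ on binary polymorphisms with
$\E_{f\sim\omega}\,\nu(f(x,y))\le\frac12(\nu(x)+\nu(y))$ for all $\nu\in\Delta$
and $x,y\in D$.

\runin{Min-cores.}
Call a unary polymorphism $f$ \emph{improving} if $\nu(f(x))\le\nu(x)$ for all
$\nu$ and $x$. A language is a \emph{min-core} if all its improving polymorphisms
are surjective. If $f$ is improving and the restriction of the language to $f(D)$
is a min-core, we call this restriction a min-core of the language. An $f$ with
smallest image gives one. The two languages have the same complexity, because $f$
sends each solution to a solution in $f(D)$ of no larger measure.

\runin{Expressive Power and Reductions.}
Take an instance with relations from $\close\Gamma$ and a variable $v$. Let
$\sigma(x)$ be the least measure of a solution with $\varphi(v)=x$, or $\infty$
if there is none. Functions $\sigma$ of this form are \emph{expressible}.

A language is \emph{closed} if $\Gamma=\close\Gamma$ and, for each instance with
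finite optimum, the set of optimal solutions is a relation in $\Gamma$. In a
closed language, the tuples of $R\in\Gamma$ that minimise a sum
$\sum_i\sigma_i(t_i)$ of expressible functions again form a relation in $\Gamma$,
provided the minimum is finite. Let $\Gamma^+$ be the least superset of $\Gamma$
for which $(\Gamma^+,\Delta)$ is closed. Substituting suitably scaled gadgets for
constraints and costs gives the following standard fact, see
e.g.~\cite{cccjz,tz17}.

\begin{theorem}
\label{thm:red}
If $\Delta'$ is a finite set of functions expressible in $(\Gamma^+,\Delta)$ and
\minhom$(\Gamma^+,\Delta')$ is NP-hard, then so is \minhom$(\Gamma,\Delta)$.
\end{theorem}

\runin{Majority Operations.}
A CSP instance $J$ \emph{maps to} $I$ via a map $\pi$ on variables if $\pi$ sends
constraints of $J$ to constraints of $I$ with the same relation. We call $I$
\emph{$k$-solvable} if every instance of treewidth at most $k$ that maps to $I$
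has a solution. The following facts are classical~\cite{bp,fv,jcc}; see~\cite{bkl}
for the formulation with treewidth.

\begin{theorem}
\label{thm:maj}
Let $\mu$ be a majority operation on $D$.
\begin{enumerate}
\item A relation preserved by $\mu$ is the conjunction of its projections to at
most two coordinates.
\item For the sets $X\subseteq V$ with $|X|\le3$, let $R_X\subseteq D^X$ be
nonempty relations preserved by $\mu$, such that $R_Y$ is the projection of $R_X$
whenever $Y\subseteq X$. Then some $\varphi:V\to D$ has $\varphi|_X\in R_X$ for
all $X$.
\item For each finite $\Gamma$ and each $k$, $k$-solvability is decidable in
polynomial time. If $\mu$ preserves $\Gamma$, then for some $k$ every
$k$-solvable instance has a solution. In particular CSP$(\Gamma)$ is then in P.
\end{enumerate}
\end{theorem}

If variables are confined to lists, it is enough that $\mu$ preserves each list
and is a majority on it. Indeed, redefining $\mu$ on the triples with a repeated
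entry makes it a majority on $D$ and changes nothing on the lists.

\section{Contributions}
\label{s:contrib}
We begin with the definitions from~\cite{upp1}.

\begin{definition}
For $x\ne y$, we say that $x$ \emph{dominates} $y$ if some fractional
polymorphism $\omega$ satisfies
$\Pr_{f\sim\omega}[f(x,y)=x]\ge\frac12>\Pr_{f\sim\omega}[f(x,y)=y]$.
\end{definition}

\begin{definition}
A language is of type \GWTP\ if there are sets of pairs $A\subseteq B$, binary
polymorphisms $f_1,f_2$ and a ternary polymorphism $m$ such that:
\begin{itemize}
\item on each pair outside $B$, $f_1$ and $f_2$ are projections and $m$ is
arithmetical;
\item on each pair in $B\setminus A$, $f_1$ and $f_2$ are the two commutative
conservative operations;
\item $m$ is idempotent, and conservative on triples of distinct elements;
\item every unary $U\in\close\Gamma$ that contains a pair from $A$ contains a
pair $\{x,y\}\in A$ such that $x$ dominates $y$ and
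$U\setminus\{y\}\in\close\Gamma$.\footnote{The requirement $\{x,y\}\subseteq U$
is left implicit in~\cite{upp1}, where the algorithm uses it.}
\end{itemize}
\end{definition}

\begin{definition}
A \minsol\ language $(\Gamma,\nu)$ is of type
\begin{itemize}
\item \BSM\ if $D=\{a,b,c\}$ with $2\nu(b)\le\nu(a)+\nu(c)$, and there are
commutative idempotent polymorphisms with $x\sqcap b=b$ and $x\sqcup b=x$ for all
$x$, and $a\sqcap c=a\sqcup c=b$;
\item \GMC\ if there is a binary polymorphism $f$ such that
$\nu(f(x,x))\le\nu(x)$ for all $x$ and, for $x\ne y$,
$\nu(f(x,y))\ge\max(\nu(x),\nu(y))$ implies $\nu(f(y,x))<\min(\nu(x),\nu(y))$.
\end{itemize}
\end{definition}

All three types are tractable. This was first shown in~\cite{tz12} for \BSM,
in~\cite{jkn} for \GMC, and in~\cite{upp1} for \GWTP. We give direct proofs in
Sect.~\ref{s:alg}.

\begin{theorem}
\label{thm:easy}
If $(\Gamma,\nu)$ is of type \BSM\ or \GMC, then \minsol$(\Gamma,\nu)$ is in PO.
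\end{theorem}

\begin{theorem}
\label{thm:gwtp}
If $(\Gamma,\Delta)$ is of type \GWTP\ and CSP$(\Gamma^c)$ is in P, then
\minhom$(\Gamma,\Delta)$ is in PO.
\end{theorem}

Domination has a simple meaning in terms of costs (cf.~\cite{upp1,upp2}), which
we prove in Sect.~\ref{s:dom}.

\begin{proposition}
\label{prop:dom}
Let $x\ne y$. Then $x$ fails to dominate $y$ if and only if $y$ is the unique
minimiser of an expressible function $\sigma$ with $\sigma(x)<\infty$.
\end{proposition}

\subsection{Conservative Languages}
The first classification is Theorem~12 of~\cite{upp1}. It is proved in
Sect.~\ref{s:cons}.

\begin{theorem}
\label{thm:cons}
For a conservative language $(\Gamma,\Delta)$ on a finite domain,
\minhom$(\Gamma,\Delta)$ is in PO if the language is of type \GWTP\ and
CSP$(\Gamma)$ is in P. In all other cases it is NP-hard.
\end{theorem}

\subsection{\minsol\ on the Three-element Domain}
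The second classification is Theorem~16 of~\cite{upp1}. It is proved in
Sect.~\ref{s:three}.

\begin{theorem}
\label{thm:minsol}
Let $|D|\le3$, let $\nu:D\to\Q_{\ge0}$ be injective, and let $(\Gamma',\nu')$ be
a min-core of $(\Gamma,\nu)$. Then \minsol$(\Gamma,\nu)$ is in PO if
\begin{itemize}
\item $(\Gamma',\nu')$ is of type \BSM\ or \GMC, or
\item for some set $S$ of unary relations, $(\Gamma'\cup S,\nu')$ is of type
\GWTP\ and CSP$((\Gamma')^c\cup S)$ is in P.
\end{itemize}
In all other cases it is NP-hard.
\end{theorem}

The sets $S$ that we construct contain all constants. For them the condition on
the CSP holds automatically, by the next result, which is proved in
Sect.~\ref{s:csp}.

\begin{proposition}
\label{prop:csp}
If a \minsol\ language $(\Gamma,\nu)$ is of type \GWTP, then CSP$(\Gamma)$ is
in P.
\end{proposition}

\section{Proofs of Theorems~\ref{thm:easy} and~\ref{thm:gwtp} and
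Proposition~\ref{prop:csp}}
\label{s:alg}
In a \emph{list instance}, each variable $v$ has a list $D_v\subseteq D$ and a
cost $c_v:D_v\to\Q$, and the constraints are relations on the lists. Given binary
operations $\wedge$ and $\vee$, put
\[ \mu(x,y,z)=((x\wedge y)\vee(x\wedge z))\vee(y\wedge z). \]

\begin{lemma}
\label{lem:lp}
Suppose that $\wedge$ and $\vee$ preserve the lists and constraints. Suppose also
that on each list $D_v$ they are idempotent, $\mu$ is a majority, and
$c_v(x\wedge y)+c_v(x\vee y)\le c_v(x)+c_v(y)$. Then an optimal solution can be
found in polynomial time.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:maj}(1) we may assume that the constraints are at most
binary. For each set $X$ of at most three variables, let $\lambda_X$ be an
unknown distribution on the assignments to $X$ that satisfy the lists and
constraints inside $X$. Require the marginals to agree, and minimise
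$\sum_v\E\,c_v$. This linear program is a relaxation of the instance.

Suppose it is feasible. By averaging, some optimal $\lambda$ has supports $R_X$
that contain the supports of all other optima. Draw $s,t$ independently from
$\lambda_X$, and return $s\wedge t$ or $s\vee t$ with equal probability. The
resulting distributions form another optimum. Hence each $R_X$ is preserved by
$\wedge$ and $\vee$, and so by $\mu$. Theorem~\ref{thm:maj}(2) gives a solution
$\varphi$ inside all the $R_X$. Viewing $\varphi$ as a family of point masses, we
see that $(1+\varepsilon)\lambda-\varepsilon\varphi$ is feasible for small
$\varepsilon>0$. So $\varphi$ costs no more than $\lambda$, and the program
computes the true optimum. An optimal solution is found by fixing the variables
one at a time.\qed
\end{proof}

\subsection{Types \BSM\ and \GMC}
For \BSM, Lemma~\ref{lem:lp} applies to $\sqcap$ and $\sqcup$. Here $\mu$ is a
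majority because $x\sqcap y\in\{x,b\}$ and $b$ is neutral for $\sqcup$.

For \GMC, identify $x$ with $\nu(x)$. We claim that in a nonempty relation
preserved by $f$, the lexicographically least tuple $s$ is least in every
coordinate. If not, let $k$ be the first coordinate where it is not least. Among
the tuples with $t_k<s_k$, choose $t$ with $\sum_{i<k}t_i$ minimal. One of
$f(s,t)$ and $f(t,s)$, say $r$, has $r_k<s_k$. For $i<k$, neither $f(s_i,t_i)$
nor $f(t_i,s_i)$ is below $s_i$. Therefore $r_i\le t_i$, with strict inequality
if $t_i\ne s_i$. The choice of $t$ now forces $t_i=s_i$ for all $i<k$, which
contradicts the choice of $s$.

Enforcing arc consistency keeps all constraints preserved by $f$. If no list
becomes empty, the claim shows that the least remaining values form a solution,
and it is clearly optimal. This proves Theorem~\ref{thm:easy}.

\subsection{Type \GWTP}
\label{s:gwtp}
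Call a set in $\close\Gamma$ \emph{clean} if it contains no pair from $A$.

\paragraph{Normalising the operations.}
Let ${\wedge}=f_1[f_1,\overline{f_1}]$ and ${\vee}=f_2[f_2,\overline{f_2}]$. They
equal $\pr_1$ on pairs outside $B$, and equal $f_1$ and $f_2$ on pairs in
$B\setminus A$. Both are conservative on clean sets. The map
\[ T(x,y,z)=(\mu(x,y,z),\mu(y,z,x),\mu(z,x,y)) \]
fixes the triples from a pair outside $B$. It sends a triple from a pair in
$B\setminus A$ to three copies of its majority value. Choose $n\ge1$ with
$T^{2n}=T^n$ and replace $m$ by $m\circ T^n$. The entries of a fixed point of
$T^n$ never form a pair in $B\setminus A$, so the new $m$ is conservative on
clean sets. It is arithmetical on pairs outside $B$ and a majority on pairs in
$B\setminus A$. Hence \emph{$m^*$ is a majority on every clean set}.

\paragraph{Removing the pairs in $A$.}
Add the constraint $v\in\dom\nu$ whenever $w(v,\nu)>0$. If this leaves no
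solution, then any solution of the original instance is optimal. Otherwise use
CSP$(\Gamma^c)$ to compute the set $D_v\in\close\Gamma$ of values that solutions
take at $v$. If $D_v$ is not clean, it contains $x$ and $y$ such that $x$
dominates $y$ and $D_v\setminus\{y\}\in\close\Gamma$. By
Proposition~\ref{prop:dom}, some optimal solution avoids $y$ at $v$. Add the
constraint $v\in D_v\setminus\{y\}$ and repeat until all $D_v$ are clean.

\paragraph{Removing the pairs outside $B$.}
By Theorem~\ref{thm:maj}(1) we now have a list instance with binary constraints
preserved by $\wedge$, $\vee$ and $m$, whose lists are subsets of clean sets. We
solve all such instances, for arbitrary costs. Since the operations are
conservative, we may shrink lists freely. By Theorem~\ref{thm:maj}(3) we can
compute the unary and binary projections of the solution set, and we keep each
$D_v$ equal to the projection to $v$.

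Suppose that $D_v$ contains a pair $\{x,y\}\notin B$. Every set of solutions that
is closed under the three operations has the following property.
\begin{quote}
$(*)$ If it realises $(x,r)$, $(x,r')$ and $(y,r')$ at the variables $(v,u)$,
then it also realises $(y,r)$. The same holds with $x$ and $y$ exchanged.
\end{quote}
To see this, let $r\ne r'$. If $\{r,r'\}\notin B$, then
$m((y,r'),(x,r'),(x,r))=(y,r)$. Otherwise one of $(y,r')\wedge(x,r)$ and
$(y,r')\vee(x,r)$ equals $(y,r)$.

Let $X_u$ and $Y_u$ be the sets of values at $u$ of the solutions with $v=x$ and
with $v=y$, respectively. Let $C=\{u:X_u\cap Y_u=\emptyset\}$, and note that
$v\in C$. Take solutions $\varphi,\psi$ with $\varphi(v)=x$ and $\psi(v)=y$. We
claim that \emph{$\psi$ on $C$ together with $\varphi$ outside $C$ is a
solution}.

Let $u\in C$ and $u'\notin C$. By $(*)$ we have $X_{u'}=Y_{u'}$, so some solution
$\chi$ has $\chi(v)=x$ and $\chi(u')=\psi(u')$. Apply $(*)$ to the solutions
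whose value at $u$ lies in $\{\varphi(u),\chi(u),\psi(u)\}$. One of them takes
the values $(y,\varphi(u'))$ at $(v,u')$. Its value at $u$ belongs to $Y_u$, so
it is $\psi(u)$. Thus $(\psi(u),\varphi(u'))$ satisfies the constraints between
$u$ and $u'$, and the claim follows.

Now compute the least cost on $C$ of a solution with $v=x$, and of a solution
with $v=y$. By the claim and its symmetric version, deleting the more expensive
of $x$ and $y$ from $D_v$ (either one, in a tie) does not change the optimum. By
Theorem~\ref{thm:maj}(1), the two computations are list instances of the same
kind on $C$. Their lists $X_u$ and $Y_u$ are proper subsets of $D_u$, so we can
solve them recursively. The recursion has depth at most $|D|$, and each call
makes at most $2|D||V|$ further calls.

When no pair outside $B$ is left, $\{x\wedge y,x\vee y\}=\{x,y\}$ on every list,
and $\mu$ is a majority there. Lemma~\ref{lem:lp} then completes the proof of
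Theorem~\ref{thm:gwtp}.

\subsection{Feasibility for \minsol}
\label{s:csp}
Fix a finite subset of $\Gamma$. The restrictions of its relations to products of
clean sets are preserved by $m^*$. Choose $k$ for these restrictions as in
Theorem~\ref{thm:maj}(3). To prove Proposition~\ref{prop:csp} it suffices to show
that every $k$-solvable instance $I$ has a solution.

Call a family of lists $D_v\in\close\Gamma$ \emph{good} if every $J$ of treewidth
at most $k$, mapped to $I$ via any $\pi$, has a solution with
$\varphi(u)\in D_{\pi(u)}$ for all $u$. The family $D_v=D$ is good. Take a
minimal good family, and consider only solutions within its lists.

In each such $J$, each variable $u$ takes all values in $D_{\pi(u)}$. Indeed, let
$U\in\close\Gamma$ be the set of values it takes. Given another such instance, we
can glue a copy of $J$, at $u$, to each variable mapped to $\pi(u)$, and the
treewidth stays at most $k$. So the family remains good when $D_{\pi(u)}$ is
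replaced by $U$, and minimality gives $U=D_{\pi(u)}$.

Suppose some $D_v$ is not clean. It then contains $x$ and $y$ such that $x$
dominates $y$ and $D_v\setminus\{y\}\in\close\Gamma$. Order $D$ by $\nu$. The
lexicographically least solution of any $J$ is the only optimal one for suitable
weights. By Proposition~\ref{prop:dom} it avoids $y$ at every variable mapped to
$v$. So $D_v$ can be replaced by $D_v\setminus\{y\}$, a contradiction. Hence all
lists are clean. The restriction of $I$ to them is $k$-solvable, and it has a
solution by the choice of $k$.

\section{Proof of Proposition~\ref{prop:dom}}
\label{s:dom}
Let $\sigma$ be expressible, with unique minimiser $y$ and $\sigma(x)<\infty$.
Applying a fractional polymorphism to solutions that attain $\sigma(x)$ and
$\sigma(y)$ gives
$\E[\sigma(f(x,y))-\sigma(y)]\le\frac12(\sigma(x)-\sigma(y))$. This is impossible
if $f(x,y)=x$ with probability at least $\frac12$ and $f(x,y)\ne y$ with
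probability more than $\frac12$. So $x$ does not dominate $y$.

For the converse, consider the following system. It has an unknown
$w_{s,t,\nu}\ge0$ for all $\nu\in\Delta$ and $s,t\in\dom\nu$, and an inequality
for each binary polymorphism $f$:
\[
\sum_{s,t,\nu}w_{s,t,\nu}\bigl(\nu(f(s,t))-\nu(t)\bigr)\ \ge\
\begin{cases}1&\text{if }f(x,y)\ne y,\\0&\text{otherwise.}\end{cases}
\]
If it has a solution, use these numbers as weights in the instance on $D^2$ whose
solutions are the binary polymorphisms. All measures are finite, $\pr_2$ is
optimal, and no $f$ with $f(x,y)\ne y$ is optimal. The function expressed at the
variable $(x,y)$ is therefore as required; it is finite at $x$ because of
$\pr_1$.

If the system has no solution, Farkas' lemma gives a distribution $\rho$ on
binary polymorphisms with $\E_{f\sim\rho}\,\nu(f(s,t))\le\nu(t)$ for all these
$s,t,\nu$, and with $\Pr_{f\sim\rho}[f(x,y)\ne y]>0$. Then
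$\frac12\pr_1+\frac12\rho$ is a fractional polymorphism showing that $x$
dominates $y$.

\section{Proof of Theorem~\ref{thm:cons}}
\label{s:cons}
Let $(\Gamma,\Delta)$ be closed. A pair $P$ is \emph{free} if $P\in\Gamma$ and
neither of its elements dominates the other. By Proposition~\ref{prop:dom} and
scaling, every function $P\to\Q$ then agrees on $P$ with an expressible function,
up to an additive constant. So we may use arbitrary costs on variables that are
confined to free pairs. A free pair $\{x,y\}$ is \emph{self-dual} if
$\{(x,y),(y,x)\}\in\Gamma$.

We call the language \emph{tame} if $P^2\setminus\{(x,x)\}\notin\Gamma$ for every
free pair $P$ and every $x\in P$. Such a relation, together with a cost that
prefers $x$, encodes maximum independent set. By Theorem~\ref{thm:red},
\emph{a language whose closure is not tame is NP-hard}.

\begin{lemma}
\label{lem:free}
A closed tame language with all constants has polymorphisms $f_1,f_2,m$ with the
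following properties. On self-dual pairs, $f_1=f_2=\pr_1$ and $m$ is
arithmetical. On all other free pairs, $f_1$ and $f_2$ are the two commutative
conservative operations.
\end{lemma}
\begin{proof}
We first show that a relation $R\in\Gamma$ on free pairs $P_1,\dots,P_n$ contains
every tuple $t$ that lies in all its projections to at most two coordinates. Take
a counterexample with $n$ minimal, so that $n\ge3$. Name the elements of each
$P_i$ by $0$ and $1$ so that $t$ is the zero tuple. By minimality, $R$ contains
all unit vectors, and minimising the number of ones selects exactly these.
Projecting them to $P_1\times P_2$ gives $\{00,01,10\}$. Fixing all but two
coordinates to $0$ gives $\{01,10\}$ on any $P_i\times P_j$ with $i\ne j$. If we
compose the first relation with the latter ones on $P_2\times P_3$ and
$P_3\times P_1$, we get $\{00,01,10\}$ on $P_1\times P_1$. This contradicts
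tameness.

Next, for free pairs $\{x,y\}$ and $\{s,t\}$, write $(x,y)\sim(s,t)$ if
$\{(x,s),(y,t)\}\in\Gamma$. This is an equivalence relation, and reversing
ordered pairs permutes its classes. The classes fixed by reversal are those of
the self-dual pairs. Choose one class from every two that are exchanged, and
order each remaining free pair by putting $x\prec y$ if $(x,y)$ is in a chosen
class. On each free pair define $(f_1,f_2,m)$ as follows: it is
$(\min,\max,\pr_1)$ if the pair is ordered, and it consists of $\pr_1$, $\pr_1$
and the arithmetical operation if the pair is self-dual.

These operations preserve every $R\in\Gamma$ with $R\subseteq P\times Q$ and
$P,Q$ free. This is clear if $R$ is a product of two sets. If $R$ is a bijection,
then either both pairs are self-dual or $R$ is an order isomorphism. It remains
to consider $R=\{(x,s),(y,t),(y,s)\}$. Charging $1$ for $y$ in the first
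coordinate and $1$ for $s$ in the second selects the bijection
$\{(x,s),(y,t)\}$. Identify $Q$ with $P$ through it, so that $R$ becomes
$P^2\setminus\{(x,y)\}$. If $P$ were self-dual we could define
$P^2\setminus\{(x,x)\}$. So $P$ is ordered and $R$ is $\preceq$ or $\succeq$,
which $\min$, $\max$ and $\pr_1$ preserve.

Finally, for $k=2,3$, project the relation of all $k$-ary polymorphisms to the
nonconstant tuples in $P^k$, for all free $P$. The result is a relation on free
pairs. The table of each of our operations is obtained by applying that operation
to the tables of $\pr_1,\dots,\pr_k$. By the preceding paragraph it lies in all
binary projections of the relation, and by the first paragraph it lies in the
relation. So the operations extend to polymorphisms.\qed
\end{proof}

\begin{corollary}
\label{cor:easy}
A closed tame language with all constants is of type \GWTP\ if it is
conservative, or if $|D|=3$ and $D\setminus\{y\}\in\Gamma$ for some dominated
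element $y$.
\end{corollary}
\begin{proof}
Let $A$ consist of the pairs that are not free, and $B$ of all pairs except the
self-dual ones. Take $f_1,f_2,m$ from Lemma~\ref{lem:free}. The operation $m$ is
idempotent because of the constants, and it is conservative on distinct triples
under either hypothesis. Let $U\in\Gamma$ contain a pair from $A$. If the language
is conservative or $|U|=2$, that pair belongs to $\Gamma$. One of its elements
then dominates the other, and deleting the latter from $U$ gives a set in
$\Gamma$. Otherwise $U=D$, and the second hypothesis is what is required.\qed
\end{proof}

Now let $(\Gamma,\Delta)$ be conservative. The tractable case of
Theorem~\ref{thm:cons} is Theorem~\ref{thm:gwtp}. If CSP$(\Gamma)$ is not in P,
then it is NP-complete by Bulatov's dichotomy for languages containing all unary
relations~\cite{bulatov}, and so \minhom$(\Gamma,\Delta)$ is NP-hard. If
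$(\Gamma,\Delta)$ is not of type \GWTP, then neither is $(\Gamma^+,\Delta)$. By
Corollary~\ref{cor:easy} the closure is not tame, and again the problem is
NP-hard.

\section{Proof of Theorem~\ref{thm:minsol}}
\label{s:three}
The tractable cases follow from Theorems~\ref{thm:easy} and~\ref{thm:gwtp}. For
the rest we prove the following.

\begin{proposition}
\label{prop:three}
Let $(\Gamma,\nu)$ be a closed tame min-core with $|D|\le3$. Either it is of type
\GMC, or $\Gamma$ contains all constants and one of the following holds:
$(\Gamma,\nu)$ is of type \BSM, $(\Gamma,\nu)$ is of type \GWTP, or
$(\Gamma\cup2^D,\nu)$ is of type \GWTP.
\end{proposition}

This implies the theorem. The closure of $(\Gamma',\nu')$ is again a min-core. If
it is not tame, the problem is NP-hard. If it is of type \GMC\ or \BSM, then so is
$(\Gamma',\nu')$. Otherwise let $S$ be the set of unary relations of the \GWTP\
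language given by the proposition. Then $(\Gamma'\cup S,\nu')$ defines the same
unary relations and retains its polymorphisms and fractional polymorphisms, so it
is of type \GWTP. Since $S$ contains the constants,
Proposition~\ref{prop:csp} shows that CSP$((\Gamma')^c\cup S)$ is in P.

\subsection{Crosses}
From now on $(\Gamma,\nu)$ is as in Proposition~\ref{prop:three}. We identify each
$x$ with the number $\nu(x)$, put $a=\min D$, and write $F$ for the set of binary
polymorphisms.

A \emph{cross} is a relation in $\Gamma$ that is a decreasing bijection between
two subsets of $D$ with at least two elements. These subsets are called
\emph{crossed}; they belong to $\Gamma$. A crossed pair is free by
Proposition~\ref{prop:dom}, since charging for one coordinate or the other of the
cross makes either element the unique minimiser.

\begin{lemma}
\label{lem:edge}
Let $\sigma$ be expressible with unique minimiser $y$, and suppose that
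$x=\min\dom\sigma$ differs from $y$. Then $y$ is the largest element of a crossed
set, and $x$ is the smallest element of a crossed set.
\end{lemma}
\begin{proof}
Let $\sigma$ be expressed at $v$ by an instance with solution set
$R\subseteq\Q^V$ and weight vector $w$. The measure of $\varphi$ is
$w\cdot\varphi$. Let $\mathbf 1_v$ be the unit vector at $v$. The vectors that
give equal measure to three given non-collinear points of $R$ form a subspace $L$
of codimension two, so $L+\Q\mathbf 1_v$ is a proper subspace. Perturb $w$ so that
it is positive and avoids these finitely many subspaces, while all optimal
solutions still have value $y$ at $v$.

For rational $\lambda\ge0$, the optimal solutions for $w+\lambda\mathbf 1_v$ now
lie on a line. Let $U_\lambda$ be the set of their values at $v$. If
$|U_\lambda|\ge2$, the line has a direction $d$ with $d_v>0$. Since $d$ is
orthogonal to a positive vector, $d_u<0$ for some $u$. Projecting the optimal
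solutions to $(v,u)$ gives a cross, so $U_\lambda$ is crossed.

As $\lambda$ grows, $U_\lambda$ moves downwards from $\{y\}$ to $\{x\}$. At the
first tie its largest element is $y$, and at the last tie its smallest element is
$x$.\qed
\end{proof}

Let $e$ be the lexicographically least element of $F\subseteq D^{D^2}$. It is the
only optimal element of $F$ for suitable weights. So Lemma~\ref{lem:edge} has the
following two consequences, the first by way of Proposition~\ref{prop:dom}.
\begin{itemize}
\item[(i)] If $y\ne a$ is not the largest element of a crossed set, then $a$
dominates $y$.
\item[(ii)] If $x=\min_{f\in F}f(u,v)$ is not the smallest element of a crossed
set, then $e(u,v)=x$.
\end{itemize}
If there is no cross, (ii) gives $e(u,v)\le\min(u,v)$ for all $u,v$, and the
language is of type \GMC.

So suppose that some set $U$ is crossed. Minimising over $D$ defines $\{a\}$, and
minimising the other coordinate of the cross defines $\{\max U\}$. If there is a
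third element $d$, the values at $d$ of the unary polymorphisms form a set in
$\Gamma$. These polymorphisms fix the other two elements, so in a min-core none of
them decreases $d$. Minimising over that set therefore defines $\{d\}$. Thus
$\Gamma$ has all constants and all polymorphisms are idempotent. If $|D|=2$,
Corollary~\ref{cor:easy} applies. We are left with $D=\{a,b,c\}$, where $a<b<c$.

\subsection{The Three Cases}
\label{s:cases}
Let $f_1,f_2,m$ be as in Lemma~\ref{lem:free}. Note that on a self-dual pair every
$f\in F$ is a projection.

\runin{Case 1: the only crossed set is a pair $P$.}
Then $P$ is self-dual. If $a\in P$, then by (i) $a$ dominates the element outside
$P$, and Corollary~\ref{cor:easy} applies.

If $P=\{b,c\}$, then (ii) gives $e(a,u)=e(u,a)=a$ for all $u$. Replacing $e$ by
$\overline e$ if necessary, we have $e=\pr_1$ on $P$. The operation
$m'(u,v,w)=e(e(e(m(u,v,w),u),v),w)$ equals $m$ on $P$, and returns $a$ if any
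argument is $a$. Both $e$ and $m'$ are conservative, and
$\frac12e+\frac12\overline e$ shows that $a$ dominates $b$ and $c$ in
$(\Gamma\cup2^D,\nu)$. This language is therefore of type \GWTP, with
$A=B=\{\{a,b\},\{a,c\}\}$ and the operations $\pr_1,\pr_1,m'$.

\runin{Case 2: $D$ is crossed and at most one pair is crossed.}
Here $\gamma=\{(a,c),(b,b),(c,a)\}$ is in $\Gamma$. We have
$\{a,b\}\notin\Gamma$, since otherwise $\gamma$ would restrict to a cross between
two different pairs. By (i), $a$ dominates $b$. In view of
Corollary~\ref{cor:easy} we may assume that $\{a,c\}\notin\Gamma$. Then some
$p\in F$ has $p(a,c)=b$, and $p(c,a)=b$ because $p$ preserves $\gamma$. Also
$2b\le a+c$, as otherwise minimising the sum of the coordinates over $\gamma$
would define $\{a,c\}$.

The relation $R=\{(f(a,b),f(b,a)):f\in F\}$ is symmetric and contains $(a,b)$. It
contains $(a,a)$, as otherwise minimising the sum over $R$ would define
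$\{a,b\}$. The set $\{u:(a,u)\in R\}$ cannot be $\{a,b\}$ either, so $R$ contains
$(a,c)$ and $(c,a)$. Applying $p$ gives $(b,b)\in R$. Let $f,g\in F$ realise
$(a,a)$ and $(b,b)$, respectively. Since they preserve $\gamma$, the operations
$p[f,\overline f]$ and $p[g,\overline g]$ are $\sqcup$ and $\sqcap$. The language
is of type \BSM.

\runin{Case 3: two pairs $P=\{x,y\}$ and $Q=\{y,z\}$ are crossed.}
Let $x<z$. By Corollary~\ref{cor:easy} we may assume that $N=\{x,z\}$ is not in
$\Gamma$. Put $\ell(f)=f(x,z)+f(z,x)$. As $N\notin\Gamma$, some minimiser $p\in F$
of $\ell$ has $\{p(x,z),p(z,x)\}\ne N$. Clearly $\ell(p)\le\ell(\pr_1)=x+z$.

If there is no cross from $P$ to $Q$, both pairs are self-dual. If there is one,
then both are self-dual or neither is. In each situation we find $g,h\in F$ such
that
\begin{equation}
\label{eq:gh}
\begin{gathered}
\{g(u,v),h(u,v)\}=\{u,v\}\quad\text{on $P$ and on $Q$},\\
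\{g(x,z),h(x,z)\}=\{g(z,x),h(z,x)\}=\{s,t\},\quad\text{where } s+t\le x+z.
\end{gathered}
\end{equation}
If both pairs are self-dual, take $g=p$ and $h=\overline p$.

Suppose that neither is. Let $\kappa(f)$ be the number of times $y$ occurs in
$(f(x,y),f(y,x))$, and let $\ell_i=\min\{\ell(f):f\in F,\ \kappa(f)=i\}$ for
$i=0,1,2$. These minima exist because of $f_1$, $f_2$ and $\pr_1$. We claim that
\begin{equation}
\label{eq:convex}
\ell_0+\ell_2\le2\ell_1\le2(x+z).
\end{equation}
The second inequality is witnessed by $\pr_1$. Since $P$ is free, we may minimise
$\ell(f)-\frac12(\ell_2-\ell_0)\kappa(f)$ over $F$. If the first inequality
failed, all minimisers would have $\kappa(f)=1$. Projecting them to the
coordinates $(x,y)$ and $(y,x)$ would show that $P$ is self-dual. This proves
(\ref{eq:convex}).

Let $f$ attain $\ell_0$ or $\ell_2$. It is commutative on $P$, and the cross makes
it commutative on $Q$. So $f'[f,\overline f]$ agrees with $f$ on both pairs for
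every $f'\in F$. If the values $f(x,z)$ and $f(z,x)$ form $N$, replace $f$ by
$p[f,\overline f]$, which does not increase $\ell$. They cannot form $P$ or $Q$,
since then $f_1[f,\overline f]$ or $f_2[f,\overline f]$ would have smaller $\ell$.
So they are equal. Hence $\ell_0$ and $\ell_2$ are attained by commutative
operations $g$ and $h$. These differ on $P$, and by the cross also on $Q$. Now
(\ref{eq:convex}) gives (\ref{eq:gh}).

By (\ref{eq:gh}), $\frac12g+\frac12h$ is a fractional polymorphism. If exactly one
of $x$ and $z$ lies in $\{s,t\}$, it dominates the other, and
Corollary~\ref{cor:easy} applies. If both do, then by the choice of $p$ the pairs
are not self-dual, and $g,h$ are the two commutative conservative operations on
every pair. The language is then of type \GWTP, with $A$ empty, $B$ the set of all
pairs, and the operations $g,h,\pr_1$. There remains $s=t=y$. In that case
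$2y\le x+z$, so $y\ne c$.

\paragraph{Neither pair is self-dual and $y=b$.}
The cross sends $a\mapsto c$ and $b\mapsto b$. From $g(a,b)=a$ and $h(a,b)=b$ we
get $g(c,b)=c$ and $h(c,b)=b$. So $g={\sqcup}$ and $h={\sqcap}$, and the language
is of type \BSM.

\paragraph{Neither pair is self-dual and $y=a$.}
The cross sends $b\mapsto a$ and $a\mapsto c$. From $g(b,a)=b$ and $h(b,a)=a$ we
get $g(a,c)=a$ and $h(a,c)=c$. For $f\in\{g,h\}$ put
$f'=f[f[\pr_1,f],f[\pr_2,f]]$. This operation is commutative and agrees with $f$
on $P$ and $Q$. Moreover $g'(b,c)=g(b,a)=b$ and $h'(b,c)=h(a,c)=c$. As above,
$g'$ and $h'$ show that the language is of type \GWTP.

\paragraph{Both pairs are self-dual.}
We construct a polymorphism that is arithmetical on $D$, which gives type \GWTP\
with $A=B=\emptyset$. Call $u$ and $v$ \emph{near} if $\{u,v\}\ne N$, and write
$uv$ for $p(u,v)$. Then $uv$ is near both $u$ and $v$, and it is one of them if
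they are near. On near elements $m$ is arithmetical and $m^*$ is a majority.
Define
\begin{align*}
m_1(u,v,w)&=m(u,\,uv,\,m(uv,v,w)),\\
m_2(u,v,w)&=m_1(m_1(u,v,vw),\,vw,\,w),\\
m_3(u,v,w)&=m_2(u,\,m^*(v,vu,vw),\,w).
\end{align*}
On $P$ and on $Q$, both $m_1$ and $m_2$ equal $m$: substitute the two possible
values of $uv$ and of $vw$. For all $u,v,w\in D$ we have
\begin{align*}
m_1(u,v,v)&=m(u,uv,uv)=u,\\
m_2(u,v,v)&=m_1(m_1(u,v,v),v,v)=u,\\
m_2(v,v,w)&=m_1(vw,vw,w)=w.
\end{align*}
If $v=u$ or $v=w$, the middle argument in the definition of $m_3$ is $v$. So $m_3$
inherits the two identities of $m_2$. Finally $m_3(u,v,u)=m_2(u,vu,u)=u$, because
$vu$ is near $u$. Thus $m_3$ is arithmetical on $D$.

This completes the proof of Proposition~\ref{prop:three}, and with it that of
Theorem~\ref{thm:minsol}.

\section{Concluding Remarks}
Both classifications come down to one hard problem, maximum independent set on a
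free pair, apart from the hardness that a conservative language may already have
as a CSP. When that problem cannot be encoded, Lemma~\ref{lem:free} supplies the
polymorphisms on the free pairs, and on three elements the crosses determine the
rest.

Lemmas~\ref{lem:free} and~\ref{lem:edge} and Proposition~\ref{prop:csp} hold on
every finite domain. It would be interesting to know whether they lead to an
explicit list of tractable \minsol\ languages on four or more elements, or to a
proof of the general dichotomy of~\cite{tz17} that avoids the bounded width
theorem.

\end{document}
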